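\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\J}{\mathcal{J}}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Blow-Up for the Generalized Jang Equation]
{A Short Proof of Existence and Blow-Up\\ for the Generalized Jang Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han and Khuri showed that the generalized Jang equation has solutions which
blow up at prescribed rates along an outermost apparent horizon, even when the
warping factor vanishes there. We give a short proof of their theorem which
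needs no curvature estimate or Harnack inequality for Jang graphs. The set on
which approximate solutions diverge is trapped in the sense of barriers, and an
obstacle problem places a horizon around it.
\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

Jang's equation \cite{Jang} is the tool with which Schoen and Yau \cite{SY}
reduced the positive energy theorem to the time symmetric case. Seeking a
similar reduction for the Penrose inequality, Bray and Khuri \cite{BK1},
\cite{BK2} placed the Jang graph $t=f(x)$ over an initial data set $(M,g,k)$ in
a warped product $g+\phi^2dt^2$. The result is the generalized Jang equation
\begin{equation}\label{jang}
\J(f):=\left(g^{ij}-\frac{\phi^{2}f^{i}f^{j}}{1+\phi^{2}|\nabla f|^{2}}\right)
\left(\frac{\phi\nabla_{ij}f+\phi_{i}f_{j}+\phi_{j}f_{i}}
{\sqrt{1+\phi^{2}|\nabla f|^{2}}}-k_{ij}\right)=0.
\end{equation}
The solutions of interest blow up at the horizon, where $\phi$ may vanish. They
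were obtained by Han and Khuri \cite{HK}, and our aim is a simpler proof of that
result.

Let $M$ be a connected 3-manifold with compact boundary, interior $M^\circ$, and
one end. The metric $g$ and the symmetric 2-tensor $k$ are smooth up to the
boundary, and $\phi$ is smooth and positive on $M^\circ$. In the end we require,
for $m=0,1,2$ and some $\gamma>\frac52$,
\begin{equation}\label{af}
\begin{gathered}
|\partial^m(g_{ij}-\delta_{ij})|+|\partial^m(\phi-1)|=O(|x|^{-1-m}),\\
|\partial^mk_{ij}|=O(|x|^{-2-m}),\qquad \Tr k=O(|x|^{-\gamma}).
\end{gathered}
\end{equation}
A surface $S$ with a chosen unit normal has null expansions
$\theta_\pm=H\pm\Tr_Sk$. By an \emph{apparent horizon} we mean a smooth closed
embedded surface in $M$ which bounds a connected open neighborhood of infinity
in $M^\circ$, and each of whose components satisfies $\theta_+=0$ (future) or
$\theta_-=0$ (past) for the normal pointing towards infinity. We assume that
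$\partial M$ is an apparent horizon, the disjoint union of a future part
$\partial_+M$ and a past part $\partial_-M$, and that it is \emph{outermost}:
$M$ contains no other apparent horizon.

Let $\tau=\dist(\cdot,\partial M)$, with level sets $S_\tau$. Near $\partial M$
we assume that
\begin{equation}\label{phi}
\phi=\tau^b\widetilde\phi,\qquad b\geq0,
\end{equation}
with $\widetilde\phi$ smooth and positive up to the boundary. Put
$\Theta_a=\tau^{-a}$ for $a>0$, and $\Theta_0=-\log\tau$.

\begin{theorem}[Han--Khuri \cite{HK}]\label{main}
Let $(M,g,k)$ and $\phi$ be as above. Let $l\geq1$, $b<\frac{l+1}2$, $c_0>0$,
and consider the following two cases.

$\operatorname{(1)}$ $c_0^{-1}\tau^l\leq\theta_\pm(S_\tau)\leq c_0\tau^l$ near
$\partial_\pm M$, and $a=b+\frac{l-1}2$.

$\operatorname{(2)}$ $|\theta_\pm(S_\tau)|\leq c_0\tau^l$ near $\partial_\pm M$,
$b\geq\frac12$, and $a=2b-1$.

\noindent In each case \eqref{jang} has a smooth solution $f$ on $M^\circ$ with
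\begin{equation}\label{decay}
|\nabla^mf|=O(|x|^{-\frac12-m})\quad\text{as }|x|\to\infty,\qquad m=0,1,2,
\end{equation}
and, for some constants $\alpha,\beta>0$,
\begin{equation}\label{rate}
\alpha^{-1}\Theta_a+\beta^{-1}\leq\pm f\leq\alpha\Theta_a+\beta
\quad\text{near }\partial_\pm M.
\end{equation}
\end{theorem}

\begin{remark}
Two conventions which are implicit in \cite{HK} have been written out in
\eqref{af}. First, the expansion of $\phi$ at infinity may be differentiated.
Second, $\Tr k$ decays faster than $k$. The barrier at infinity in \cite{HK} is
that of \cite{SY}, where $\Tr k=O(|x|^{-3})$ is part of asymptotic flatness.
Without a condition of this kind \eqref{decay} is false; see Example \ref{ex}.
\end{remark}

For $\phi=1$, blow-up solutions were found by Metzger \cite{Met} and by Eichmair
and Metzger \cite{EM}, and their rates were studied further by Yu \cite{Yu}.
These constructions pass to a geometric limit of regularized graphs. To do the
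same in a warped product, Han and Khuri derive curvature estimates from Simons'
identity and Moser iteration, and prove a Harnack inequality. They also deform
the data behind the horizon, regularize $\phi$, and solve different boundary
value problems in the two cases. For positive $\phi$ and anti-de Sitter
asymptotics, Meco \cite{Meco} obtains the geometric limit by the measure
theoretic method of Eichmair \cite{Eich}. In either approach the estimates
degenerate where $\phi$ vanishes.

We take no geometric limit of graphs, and we treat both cases with one family of
approximate solutions. Everything reduces to a local height bound. If this
fails, the maximum principle shows that the blow-up set is trapped in the sense
of barriers. This property does not involve $\phi$, and we show directly that it
produces a second horizon. No existence or compactness theorem for Jang graphs
or apparent horizons is assumed. Besides standard elliptic theory \cite{GT} and
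Brouwer's theorem, we use two classical facts about surfaces in dimension three,
stated as (R) and (S) in Section \ref{sec4}.

Section \ref{sec2} produces the approximate solutions, and Section \ref{sec3}
the barriers. Section \ref{sec4} constructs a horizon around a trapped set, and
Section \ref{sec5} applies this to the blow-up set. The theorem is proved in
Section \ref{sec6}. The letters $c,C$ denote positive constants which may change
from line to line.

\section{Gradient Bounds and the Regularized Equation}\label{sec2}

Set $W=\sqrt{1+\phi^2|\nabla f|^2}$, $v=\phi\nabla f/W$, and $q=W^{-2}=1-|v|^2$.
The first factor in \eqref{jang} is $\overline g^{ij}=g^{ij}-v^iv^j$, and
$\dv v=\overline g^{ij}(\phi\nabla_{ij}f+\phi_if_j)/W$. Hence
\begin{equation}\label{div}
\J(f)=\dv v+q\,v(\log\phi)-\Tr k+k(v,v).
\end{equation}
Write $\theta_\pm[\rho]$ for the expansions of the level sets of a function
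$\rho$, with normal $\nabla\rho/|\nabla\rho|$; thus
$\theta_+[-\rho]=-\theta_-[\rho]$. Where $\nabla f\neq0$, let $H$ be the mean
curvature of the level sets of $f$ for the normal $n=-\nabla f/|\nabla f|$.
Splitting the trace in \eqref{jang} into tangential and normal parts gives
\begin{equation}\label{level}
\J(f)=-\theta_+[-f]+(1-|v|)H-q\,k(n,n)-q|v|\,\partial_n\log(\phi^2|\nabla f|).
\end{equation}
Note that $0\leq1-|v|\leq q$.

The operator $\J$ does not see additive constants, and $\J(f)\leq\J(T)$ at an
interior local maximum of $f-T$. Replacing $(f,k)$ by $(-f,-k)$ changes the sign
of $\J$ and interchanges future and past; we call this \emph{time reversal}.

The following estimate is proved by Korevaar's method \cite{Kor}, which was
applied to the classical Jang equation in \cite{Eich}. A conformal change
removes the warping.

\begin{lemma}\label{grad}
Suppose that $f$ is smooth, $|f|\leq m$, and $\J(f)=\lambda f+\omega$ on a
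coordinate ball, where $\lambda\geq0$ and $\omega$ are smooth functions. Then
$|f|_{C^{1,\alpha}}\leq C$ on the ball of half the radius. Here $\alpha>0$ and
$C$ depend only on $m$, the radius, $C^2$ bounds for $g,g^{-1},\log\phi$, and
$C^1$ bounds for $k,\lambda,\omega$.
\end{lemma}

\begin{proof}
Let $\widehat g=\phi^{-2}g$, and regard the graph $\Sigma$ of $f$ as a
hypersurface for the product metric $\widehat g+dt^2$. Its downward unit normal
is $(\widehat v,-W^{-1})$ with $\widehat v=\phi v$, and its mean curvature is
$\widehat H=\dv_{\widehat g}\widehat v=\phi\dv v-2v(\phi)$. By \eqref{div},
$\widehat H=G(x,f,\widehat v)$, where $G$ is bounded in $C^1$ and nondecreasing
in $f$. Since $\widehat v(f)\geq0$, and $\widehat\nabla_{\widehat v}\widehat v$
is the horizontal part of $\nabla^\Sigma\log W$, we have
$\widehat v(\widehat H)\geq-C-C|\nabla^\Sigma\log W|$. The Jacobi equation for
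vertical translations therefore gives
\[
\Delta_\Sigma W^{-1}
=-\big(|\II|^2+\widehat{\mathrm{Ric}}(\widehat v,\widehat v)
+\widehat v(\widehat H)\big)W^{-1}
\leq C\big(W^{-1}+|\nabla^\Sigma W^{-1}|\big).
\]

Given an interior point $x_0$, let $\zeta=f-f(x_0)+1-C'|x-x_0|^2$, with $C'$ so
large that $\zeta<0$ near the boundary of the ball. As $\widehat H$ is bounded,
so are $|\nabla^\Sigma\zeta|$ and $\Delta_\Sigma\zeta$. Let $\eta=e^{L\zeta}-1$
with $L\geq1$, and let $\eta W$ attain its maximum $\mu>0$ at $x_1$. Then
$\eta-\mu W^{-1}$ has the maximum $0$ at $x_1$, so that
$\Delta_\Sigma\eta\leq C(\eta+|\nabla^\Sigma\eta|)$ there. This yields
$|\nabla^\Sigma\zeta|^2(x_1)\leq C/L\leq\frac14$ for a fixed large $L$. On the
other hand, differentiation in the steepest direction of $\Sigma$ shows that
$|\nabla^\Sigma\zeta|\geq1-C/W$. Thus $W(x_1)\leq C$, and
$(e^L-1)W(x_0)\leq\mu\leq C$. The H\"older bound for the gradient follows from
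\cite[Theorem 13.6]{GT}.
\end{proof}

We regularize with a capillarity term as in \cite{SY}. By letting its
coefficient be large near the boundary, we avoid boundary gradient estimates.

\begin{prop}\label{approx}
Let $D\subset M^\circ$ be a compact smooth domain, $D'\subset\operatorname{int}D$
a compact set, $\chi\in C^\infty(M^\circ)$, and $\varepsilon>0$. There are
smooth functions $\lambda>0$ and $f$ on $D$ such that
\[
\J(f)=\lambda(f-\chi)\ \text{ on }D,\qquad\lambda=\varepsilon\ \text{ on }D',
\qquad|f-\chi|\leq\varepsilon\ \text{ on }\partial D.
\]
\end{prop}

\begin{proof}
Embed $D$ in a closed manifold, for instance its double, and extend $g$, $k$,
$\chi$ and $\phi>0$ smoothly. Choose a smooth $\eta\geq0$, supported in
$\operatorname{int}D$, which equals a constant greater than
$\max|\J(\chi)|/\varepsilon$ on an open set $O\supset D'$. Put
$w_\pm=\chi\pm(\varepsilon+\eta)$. Choose $\lambda\geq\varepsilon$ equal to
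$\varepsilon$ on $D'$ and greater than $\max|\J(w_\pm)|/\varepsilon$ outside
$O$. Then $|\J(w_\pm)|<\lambda(\varepsilon+\eta)$ everywhere.

On the closed manifold consider
$\J(f)-(1-t)\J(\chi)=\lambda(f-\chi)$ for $0\leq t\leq1$. For $t=0$ this is
solved by $\chi$. The linearization is invertible because $\lambda>0$. The
maximum principle gives $|f-\chi|\leq\max|\J(\chi)|/\varepsilon$, and then Lemma
\ref{grad} and the Schauder estimates bound all derivatives. The continuity
method provides a solution for $t=1$, and $w_-\leq f\leq w_+$ by the maximum
principle.
\end{proof}

\section{Sub and Supersolutions}\label{sec3}

The barriers at the horizon are variants of those in \cite[Section 6]{HK}. We
arrange them in one family, with $\sigma=0$ for case (1) and $\sigma>0$ for case
(2). The symbol $\asymp$ means that the ratio stays between positive constants
as $\tau\to0$.

\begin{lemma}\label{collar}
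There are $\tau_0>0$ and smooth functions $\psi_\sigma(\tau)$, $\tau>0$,
depending continuously on $\sigma\in[0,1]$ and positive for $\tau<\tau_0$, such
that
\[
\pm\J(\pm\psi_\sigma)>0\quad\text{on the collar }0<\tau\leq\tau_0
\text{ of }\partial_\pm M.
\]
Moreover $\psi_0\asymp\Theta_{b+(l-1)/2}$, so that
\begin{equation}\label{steep}
\psi_0\to\infty\ \text{ as }\tau\to0,\qquad
\phi\psi_0\geq c\ \text{ for }\tau\leq\tau_0/2.
\end{equation}
If $\sigma=0$ in case $(1)$, or $\sigma>0$ in case $(2)$, there are also
$\tau_1\in(0,\tau_0]$ and $\overline\psi\geq\psi_\sigma$ on $(0,\tau_1]$ with
$\pm\J(\pm\overline\psi)<0$ on the corresponding collar of $\partial_\pm M$, and
$\overline\psi\asymp\psi_\sigma\asymp\Theta_a$.
\end{lemma}

\begin{proof}
By time reversal it suffices to compute near $\partial_+M$. Let
$\psi'=-\tau^{-2b}Q^{-1/2}$, where $0<Q(\tau)\leq4$. Then
$\phi^2|\nabla\psi|=\widetilde\phi^2Q^{-1/2}$, $|v|\geq c$, and
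$q=|v|^2\widetilde\phi^{-2}\tau^{2b}Q$. So \eqref{level} becomes
\[
\J(\psi)=-\theta_+(S_\tau)+a_1\tau^{2b}(Q'+a_2Q),\qquad
C_0^{-1}\leq a_1\leq C_0,\quad|a_2|\leq C_0,
\]
with $C_0$ independent of $Q$. Put $\kappa=l+1-2b>0$ and
$C_1=1+2c_0C_0(\kappa+\kappa^{-1})$. Take $\tau_0$ small, with
$e^{C_0\tau_0}\leq2$ and $C_1\tau_0^\kappa\leq1$. We obtain
\begin{align*}
Q&=e^{C_0\tau}(\sigma+C_1\tau^\kappa):
&\J(\psi)&\geq(-c_0+C_1\kappa/C_0)\tau^l>0,\\
Q&=e^{-C_0\tau}\tau^\kappa/C_1:
&\J(\psi)&\leq(-c_0^{-1}+C_0\kappa/C_1)\tau^l<0\quad\text{in case (1)},\\
Q&=e^{-C_0\tau}(\sigma-C_1\tau^\kappa):
&\J(\psi)&\leq(c_0-C_1\kappa/(2C_0))\tau^l<0\quad\text{in case (2)}.
\end{align*}
The first line defines $\psi_\sigma$, with $\psi_\sigma(\tau_0)=0$. The other two
define $\overline\psi$ on $(0,\tau_1]$, with
$\overline\psi(\tau_1)=\psi_\sigma(\tau_1)$; here $\tau_1=\tau_0$ in case (1),
and $C_1\tau_1^\kappa=\sigma/2$ in case (2). Since their $Q$ is smaller,
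$\overline\psi\geq\psi_\sigma$. Finally $|\psi'|\asymp\tau^{-b-(l+1)/2}$ when
$Q\asymp\tau^\kappa$, and $|\psi'|\asymp\tau^{-2b}$ when $Q\asymp1$. Integration
gives the rates.
\end{proof}

At infinity we use the barrier of \cite{SY}.

\begin{lemma}\label{infinity}
For large $R$, the function
$\psi_\infty=\int_{|x|}^\infty((t/R)^3-1)^{-1/2}dt=O(|x|^{-1/2})$ satisfies
$\J(\psi_\infty)<0$ for $|x|>R$. Its radial derivative is $-\infty$ at $|x|=R$.
\end{lemma}

\begin{proof}
Let $r=|x|$. Uniformly in $R$, we have $|v|^2=(R/r)^3$ and $q=1-(R/r)^3$ up to
factors $1+O(r^{-1})$. Hence
$q\,\partial_n\log(\phi^2|\nabla\psi_\infty|)=-\frac3{2r}+O(r^{-2})$, while
$H=\frac2r+O(r^{-2})$. By \eqref{level} and \eqref{af},
\[
\J(\psi_\infty)=-|v|\Big(\frac1{2r}+O(r^{-2})\Big)-\Tr k
\leq\Big(C-\frac14R^{3/2}\Big)r^{-5/2}<0.\qedhere
\]
\end{proof}

We fix $R$ so large that, in addition, the coordinate spheres in $\{|x|\geq R\}$
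have $\theta_\pm>0$ and lie in $\{\tau>2\tau_0\}$.

\section{Trapped Sets and Apparent Horizons}\label{sec4}

The warping factor plays no role in this section. Let $(N,g,k)$ be a smooth
compact three-dimensional data set with boundary. We call a compact set
$A\subset N$ \emph{future trapped} if $\theta_+[\rho](x)\leq0$ whenever $\rho$
is smooth, $\rho|_A$ has a local maximum at $x\in A\setminus\partial N$, and
$\nabla\rho(x)\neq0$. \emph{Past trapped} sets are defined using $\theta_-$. A
smooth region with $\theta_+\leq0$ for the outer normal is future trapped. We
call $A$ \emph{thick} if $|A\cap B_r(x)|\geq cr^3$ for all $x\in A$ and
$r\leq c$.

\begin{prop}\label{horizon}
Let $A_+$ and $A_-$ be disjoint thick compact sets whose union contains a
neighborhood of $\partial N$. Suppose that $A_+$ is future trapped and $A_-$ is
past trapped. Then there is a compact region $F\supset A_+$, with interior
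disjoint from $A_-$, whose relative boundary $\partial F$ is a smooth closed
embedded surface with $\theta_+=0$ for the outer normal.
\end{prop}

For smooth, strictly trapped $A_\pm$ this is a theorem of Andersson and Metzger
\cite{AM} and of Eichmair \cite{Eich}, proved with Jang's equation. We minimize
instead. Let $P$ denote perimeter. Sets will be altered only at a fixed distance
from $\partial N$, which can therefore be ignored. We use the following
classical results.

\smallskip
\noindent(R) (De Giorgi, Tamanini \cite{Tam}; see \cite[Part III]{Maggi}, and
\cite[Appendix A]{Eich} for manifolds.) Fix $\Lambda'$. In a Riemannian
3-manifold, a set with $P(F)\leq P(F')+\Lambda'|F\triangle F'|$ for all compact
modifications $F'$ is, up to a null set, a closed region with $C^{1,\alpha}$
boundary. A sequence of such regions, with boundaries in a fixed compact set,
has a subsequence which converges in $C^1$ with multiplicity one.

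\smallskip
\noindent(S) (\cite{dCP}, \cite{FCS}.) A complete connected two-sided stable
minimal surface in $\mathbb{R}^3$ is a plane.

\smallskip
We also recall the usual density argument. Let $G$ be a set in an $n$-manifold,
and suppose that $V(r)=|G\cap B_r(x)|$ is positive for $r>0$. For bounded $\ell$,
\begin{equation}\label{density}
\begin{gathered}
\text{if }\ P(G;B_r(x))\leq C\big(V'(r)+V(r)/\ell\big)\ \text{ for a.e. }r<\ell,\\
\text{then }\ V(r)\geq cr^n\ \text{ for }r\leq c\ell.
\end{gathered}
\end{equation}
Indeed the isoperimetric inequality gives $V^{1-1/n}\leq C(V'+V/\ell)$. For
$r\leq c\ell$ the last term can be absorbed, and so $(V^{1/n})'\geq c$.

\begin{proof}[Proof of Proposition \ref{horizon}]
The problem is symmetric under the replacement of $(F,A_+,A_-,k)$ by
$(\overline{N\setminus F},A_-,A_+,-k)$. Let $A_\pm^\delta$ be the open
$\delta$-neighborhood of $A_\pm$, with $\delta$ small, and let
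$\Lambda=2\max|k|$. Constants will not depend on $\delta$.

\smallskip
\emph{Step 1. An obstacle problem.}
Let $\mathcal H=\{h\in L^\infty(N):|h|\leq\Lambda\}$, which is compact and
metrizable in the weak$^*$ topology. For $h\in\mathcal H$ let $\mathcal M(h)$ be
the set of minimizers of
\[
P(F)+\int_Fh,\qquad A_+^\delta\subset F\subset N\setminus A_-^\delta,
\]
with inclusions up to null sets. It is nonempty by the direct method. We remove
the constraint as in \cite{BM}. For a ball $B=B_\delta(p)$ and any $F'$, the
divergence theorem for the field $\nabla\dist(p,\cdot)^2/(2\delta)$ gives
\[
P(F'\cup B)-P(F')\leq P(B)-P(F'\cap B)\leq C\delta^{-1}|B\setminus F'|.
\]
The same holds for complements. Each obstacle is a countable union of such
balls, so that $F'$ is made admissible by adding and removing balls one at a
time. By lower semicontinuity, every $F\in\mathcal M(h)$ satisfies the
hypothesis of (R) with $\Lambda'=\Lambda+C/\delta$. In particular, if $h_i\to h$
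and $F_i\in\mathcal M(h_i)$, then a subsequence converges in $C^1$ to a member of
$\mathcal M(h)$. Also, $\partial F$ has bounded weak mean curvature. Hence it is
locally a $W^{2,p}$ graph for all $p<\infty$, and has a second order Taylor
expansion almost everywhere.

\smallskip
\emph{Step 2. The choice of $h$.}
Two minimizers $F,F'\in\mathcal M(h)$ have the same outer normal at any common
boundary point $x$. Indeed, the inequality
$P(F\cup F';\cdot)+P(F\cap F';\cdot)\leq P(F;\cdot)+P(F';\cdot)$ between measures
shows that $F\cup F'$ and $F\cap F'$ are minimizers, and that equality holds. If
the normals differed, neither of these two $C^1$ regions would have density
$\frac12$ at $x$. The left side would then vanish near $x$, while the right side
does not.

Thus $\Tr_{\partial F}k$ defines a continuous function on the compact set
$\bigcup_{F\in\mathcal M(h)}\partial F$. Extend it to a continuous
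$h^*\in\mathcal H$. By Step 1, $h$ has an open neighborhood $O_h$ such that
$|h^*-\Tr_{\partial F}k|<\delta$ on $\partial F$ for all $F\in\mathcal M(h')$,
$h'\in O_h$. Following Browder \cite{Bro}, take a partition of unity $\{\xi_i\}$
subordinate to a finite cover $\{O_{h_i}\}$ of $\mathcal H$. By Brouwer's theorem
the map $h\mapsto\sum\xi_i(h)h_i^*$ has a fixed point $h$ in the convex hull of
the $h_i^*$. This $h$ is continuous. Choose $F_\delta\in\mathcal M(h)$ and put
$\Sigma_\delta=\partial F_\delta$. Since $h\in O_{h_i}$ whenever $\xi_i(h)>0$,
\[
|h-\Tr_{\Sigma_\delta}k|<\delta\quad\text{on }\Sigma_\delta.
\]

\smallskip
\emph{Step 3. Almost everywhere on $\Sigma_\delta$ we have
$|\theta_+|\leq C\delta$.}
By symmetry we need only the upper bound. Where $\dist(\cdot,A_+)>\delta$, inward
variations give $H+h\leq0$, and so $\theta_+\leq\delta$. At the remaining points
outward variations give $H\geq-\Lambda$ almost everywhere. Let $x$ be such a
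point, with a second order expansion, and let $p\in A_+$ be at distance $\delta$
from $x$. Since $B_\delta(p)\subset F_\delta$, we have $\II\leq C\delta^{-1}g$ at
$x$, and therefore $|\II|\leq C/\delta$. Let $\rho$ be the signed distance to a
smooth surface which is tangent to $\Sigma_\delta$ at $x$ and has second
fundamental form $\II-\delta g$ there. Then $\rho\leq0$ on $F_\delta$ near $x$,
and $|\nabla^2\rho(x)|\leq C/\delta$.

In normal coordinates at $p$ write $x=\delta e$, and put
$\Psi(z)=\exp_z(\delta e/|e|_{g(z)})$. Near $p$ this maps $A_+$ into $F_\delta$,
and $\Psi(p)=x$. As $A_+$ is trapped, $\theta_+[\rho\circ\Psi](p)\leq0$. Now
$D\Psi(p)$ and $(g_{ij}(x))$ equal the identity up to $O(\delta^2)$, while
$D^2\Psi(p)$, $\partial g(x)$ and $k(x)-k(p)$ are $O(\delta)$. Consequently
\[
\theta_+(\Sigma_\delta)(x)=\theta_+[\rho](x)+2\delta
=\theta_+[\rho\circ\Psi](p)+O(\delta)\leq C\delta.
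\]

\smallskip
\emph{Step 4. The limit $\delta\to0$.}
Fix a small $r_0$, so that no ball of radius $r_0$ meets both obstacles. For
$x\in\Sigma_\delta$ and $r\leq r_0$ we claim that
\begin{equation}\label{two}
|B_r(x)\cap F_\delta|\geq cr^3,\qquad|B_r(x)\setminus F_\delta|\geq cr^3.
\end{equation}
If $B_{r/2}(x)$ misses $A_+^\delta$, compare $F_\delta$ with
$F_\delta\setminus B_s(x)$, $s<r/2$, and use \eqref{density}. Otherwise
$B_{r/2}(x)$ meets $B_\delta(p)$ for some $p\in A_+$. If $\delta\leq r/4$, then
$B_{r/4}(p)\subset B_r(x)$ and thickness applies. If $\delta>r/4$, then
$B_\delta(p)\cap B_r(x)$ contains a ball of radius $r/4$. This proves the first
inequality, and the second follows by symmetry.

Call $r$ \emph{good} at $x\in\Sigma_\delta$ if, in normal coordinates at $x$
with $e_3$ the outer normal, the part of $F_\delta$ in the cylinder
$\{z_1^2+z_2^2<r^2,\ |z_3|<r\}$ is the subgraph of a function with slope at most
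$\frac12$. Let $r_\delta>0$ be the supremum of the $r\leq r_0$ which are good at
every point. Suppose that $r_\delta\to0$ along a sequence. Choose $x_\delta$ at
which $2r_\delta$ is not good, and rescale by $r_\delta^{-1}$ about $x_\delta$.
The mean curvatures tend to zero by Step 3. By the interior $C^{1,\alpha}$
estimate for graphs \cite[Chapter 13]{GT}, a subsequence converges locally in
$C^1$, with multiplicity one, to a region $F_\infty\subset\mathbb{R}^3$ whose
boundary is a properly embedded minimal surface.

By symmetry we may assume that $B_{r_0}(x_\delta)$ misses $A_-^\delta$. Then no
compact enlargement of $F_\infty$ decreases perimeter. So the second variation
is nonnegative on nonnegative functions, and hence on all functions. By (S),
$\partial F_\infty$ consists of parallel planes. The complement of $F_\infty$
has no slab component, because filling it in over a large disc would decrease
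perimeter. By \eqref{two}, $F_\infty$ is not itself a slab. Thus it is a
half-space, and $2r_\delta$ is eventually good at $x_\delta$, a contradiction.

Hence $r_\delta\geq c$. The same interior estimate now shows that a subsequence
of the $F_\delta$ converges in $C^1$ to a region $F$. By Step 3, $\partial F$
solves $\theta_+=0$ weakly, and so it is smooth.
\end{proof}

\section{Analysis of the Blow-Up Set}\label{sec5}

Let $u_j$ be smooth functions on domains which exhaust $M^\circ$. As in
\cite{BP}, form the upper semicontinuous function
\[
u^*(x)=\limsup_{j\to\infty,\ x'\to x}u_j(x')\in[-\infty,\infty].
\]
In the application $u_j$ is an approximate solution minus a diverging constant.
The idea of treating a blow-up set as a barrier appears, for minimal varieties,
in the work of White \cite{White}.

\begin{prop}\label{height}
Suppose that
\begin{enumerate}
\item[(a)] for each compact $K\subset M^\circ$ and $t\in\mathbb{R}$, we have
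$\J(u_j)\geq0$ on $K\cap\{u_j\geq t\}$ for all large $j$;
\item[(b)] $u^*=-\infty$ for $|x|>R$;
\item[(c)] $u^*\leq-\psi_0$ on the collar $0<\tau<\tau_0$ of $\partial_-M$.
\end{enumerate}
Then $u^*\equiv-\infty$, that is, $u_j\to-\infty$ locally uniformly.
\end{prop}

\begin{proof}
Let $E$ be the closure in $M$ of $\{u^*>-\infty\}$. It is compact by (b). Suppose
that it is not empty.

\smallskip
\emph{Step 1. A component $\Gamma$ of $\partial_-M$ which meets $E$ lies in $E$.}
Suppose not, and use Fermi coordinates $(y,\tau)$. Then $E$ misses
$U\times[0,s]$ for some open disc $U\subset\Gamma$ and some $s\in(0,\tau_0/2]$.
Choose a smooth function $\varphi$ on $\Gamma$ with all its critical points in
$U$, by moving those of a Morse function. Normalize it by
$\min_{E\cap\Gamma}\varphi=0$. For $\mu\geq1$ put
\[
\Phi=\varphi(y)+z,\qquad z=\mu\sqrt\tau.
\]
A level set of $\Phi$ is a graph $\tau=\mu^{-2}(\mathrm{const}-\varphi)^2$, with
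gradient $-2\mu^{-2}z\nabla\varphi$ and Hessian
$2\mu^{-2}(d\varphi\otimes d\varphi-z\nabla^2\varphi)$. Since
$\theta_-(\Gamma)=0$, it follows for small $z>0$, uniformly in $\mu$, that
$\theta_-[\Phi]=-2\mu^{-2}(|\nabla\varphi|^2+O(z))$. For the function $L\Phi$ we
have $q\leq4\tau/(\mu L\phi)^2$, $|H|\leq C$, and
$|\nabla\log(\phi^2|\nabla\Phi|)|\leq C/\tau$. By \eqref{level} there is
$z_0>0$, independent of $\mu$ and $L$, with
\begin{equation}\label{test}
\mu^2\J(L\Phi)\leq-c+C(L\phi)^{-2}\qquad\text{where }y\notin U,\ 0<z\leq z_0.
\end{equation}
Decrease $s$ so that $\varphi\geq-z_0/2$ on
$Z=\{u^*>-\infty\}\cap(\Gamma\times(0,s])$, and fix $\mu$ with $\mu\sqrt s>z_0$.
Then any point of $Z$ with $\Phi\leq z_0/2$ has $y\notin U$, $z\leq z_0$ and
$\tau<s$. Note that $\inf_Z\Phi\leq0$.

By (c) and \eqref{steep}, $u^*-L\Phi$ attains its maximum over
$\Gamma\times(0,s]$ at a point $x_L\in Z$. For every $x\in Z$,
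\[
\Phi(x_L)+\psi_0(x_L)/L\leq\Phi(x_L)-u^*(x_L)/L\leq\Phi(x)-u^*(x)/L.
\]
Hence $\Phi(x_L)\to\inf_Z\Phi$ and $\psi_0(x_L)/L\to0$ as $L\to\infty$. By
\eqref{steep}, $L\phi(x_L)\to\infty$. So for large $L$ the maximum is interior,
and $\J(L\Phi)(x_L)<0$ by \eqref{test}. Let $T=L\Phi+\dist(x_L,\cdot)^4$. Along a
subsequence, $u_j-T$ has local maxima at points $x_j\to x_L$ with
$u_j(x_j)\to u^*(x_L)$. There $\J(u_j)\leq\J(T)<0$, contrary to (a).

\smallskip
\emph{Step 2. The obstacles.}
Attach a collar $\partial M\times[-1,0]$ to $M\setminus\{|x|>3R\}$, and extend
$g$ and $k$ smoothly in any way. Call the result $N$. Let $A_+$ be the union of
$E$ and the closed collars behind those components of $\partial M$ which belong
to $\partial_+M$ or lie in $E$. Let $A_-$ be the union of the other closed
collars and $\{2R\leq|x|\leq3R\}$. These sets are disjoint by Step 1. The set
$A_-$ is smooth, with $\theta_-\leq0$ for its outer normal, so it is thick and
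past trapped.

\smallskip
\emph{Step 3. $A_+$ is future trapped.}
Suppose that $\rho|_{A_+}$ has a local maximum $0$ at $x$, with
$\nabla\rho(x)\neq0$ and $\theta_+[\rho](x)>0$. Then $x\in E$, because outside
$E$ the boundary of $A_+$ is part of $\partial_+M$. After subtracting
$\dist(x,\cdot)^4$, the maximum is strict. Take a small closed ball $B$ about
$x$. There are a $C^2$-small perturbation $\widetilde\rho$ of $\rho$ and a point
$x'\in B$ such that
\[
u^*(x')>-\infty,\qquad\widetilde\rho(x')>0,\qquad
K:=B\cap\{\widetilde\rho\geq0\}\subset M^\circ.
\]
Indeed, if $x\in M^\circ$ we add a small positive constant to $\rho$. If
$x\in\partial M$, take Fermi coordinates centered at $x$. Then $\rho<0$ for
$\tau<0$ near $x$, and $\partial_\tau\rho(x)>0$. Choose $x'=(y',\tau')$ close to
$x$ with $u^*(x')>-\infty$, and put
$\widetilde\rho(y,\tau)=\rho(y-y',\tau-\tau'/2)$. (This imitates the proof of
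nondegeneracy in the obstacle problem \cite{Caf}.)

As the perturbation is small, $\theta_+[\widetilde\rho]\geq c$ on $B$, and
$K\cap\partial B$ misses $E$. Let $T=-L\log\widetilde\rho$ on
$K\cap\{\widetilde\rho>0\}$. For this function $q\leq C\widetilde\rho^2/L^2$ and
$|\nabla\log(\phi^2|\nabla T|)|\leq C/\widetilde\rho$. So \eqref{level} gives
$\J(T)\leq-c+CL^{-2}<0$ for a fixed large $L$. Let $u_j-T$ attain its maximum at
$x_j$. Since $u^*(x')>-\infty$ and $T$ is bounded below, $u_j(x_j)$ is bounded
below along a subsequence. But $u_j\to-\infty$ uniformly on $K\cap\partial B$, so
$x_j$ is eventually an interior point. There $\J(u_j)\leq\J(T)<0$, contrary to
(a).

\smallskip
\emph{Step 4. $A_+$ is thick.}
Let $u^*(x)>-\infty$ and $\ell=\tau(x)/2$. Along a subsequence choose
$x_j\to x$ with $u_j(x_j)$ bounded below. In the product metric $g+dt^2$, let $G$
be the subgraph of $w=\phi(x)u_j$, and let $\mathcal B_r$ be the ball about
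$(x_j,w(x_j))$. On the projection of $G\cap\mathcal B_\ell$ we have
$u_j\geq t_0$, with $t_0$ independent of $j$. Also $\phi/\phi(x)\geq c$ and
$|\nabla\log\phi|\leq C/\ell$ there, by \eqref{phi}. For large $j$, the field $v$
of $u_j$ therefore satisfies
\[
\dv v\geq-C/\ell,\qquad
\langle v,\nabla w\rangle\geq|\nabla w|-\phi(x)/\phi\geq|\nabla w|-C,
\]
where the first inequality uses (a) and \eqref{div}. The bounded field
$-v+(C+1)\partial_t$ thus has divergence at most $C/\ell$ in
$G\cap\mathcal B_\ell$, and its outer normal component on the graph is at least
$1$. The divergence theorem on $G\cap\mathcal B_r$ gives the hypothesis of
\eqref{density}, with $n=4$. Projecting to $M$, we find
$|\{u_j\geq t_0\}\cap B_r(x_j)|\geq cr^3$ for $r\leq c\tau(x)$. A point which
lies in infinitely many of these sets belongs to $E$. Hence
\[
|E\cap B_r(x)|\geq cr^3\qquad\text{for }r\leq c\tau(x),
\]
with $c$ independent of $x$. After decreasing the constant, this holds for all
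$x\in E$ and $r\leq2\tau(x)$. If instead $2\tau(x)<r<\dist(E,A_-)$, then
$B_r(x)$ contains a ball of radius $r/2$ centered on the boundary of a collar in
$A_+$. Since the collars are thick, so is $A_+$.

\smallskip
\emph{Step 5. A second horizon.}
Let $F$ be given by Proposition \ref{horizon}; then $\partial F\subset M$.
Suppose that $\partial F$ touches a component $\Gamma$ of $\partial_-M$ which
lies in $A_-$. At the point of contact the outer normal of $F$ is
$-\partial_\tau$, and for this normal $\Gamma$ also has $\theta_+=0$. By the
strong maximum principle $\Gamma$ is a component of $\partial F$. It follows that
the union of $F$ with all the attached collars is a smooth region, bounded by
components of $\partial F$ and of $\partial_-M$. So the unbounded component of
$M^\circ\setminus F$ is bounded by an apparent horizon. This horizon is not
$\partial M$, because $F\supset E$ meets $M^\circ$. This contradicts the
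assumption that $\partial M$ is outermost.
\end{proof}

\section{Construction of the Blow-Up Solutions}\label{sec6}

\begin{proof}[Proof of Theorem \ref{main}]
Using a fixed cut-off function, let $\chi_\sigma$ equal $\pm\psi_\sigma$ on the
collar $\tau\leq\tau_0$ of $\partial_\pm M$ and vanish for $\tau\geq2\tau_0$. For
large $j$ let $D_j=\{\tau\geq1/j\}\setminus\{|x|>j\}$. Proposition \ref{approx}
provides $f_j=f_{\sigma,j}$ and $\lambda_j>0$ on $D_j$ with
\[
\J(f_j)=\lambda_j(f_j-\chi_\sigma),\qquad\lambda_j=1/j\ \text{ on }D_{j-1},
\qquad|f_j-\chi_\sigma|\leq1/j\ \text{ on }\partial D_j.
\]
If $T\geq\chi_\sigma$ and $\J(T)<0$, then $f_j-T$ has no positive interior
maximum. Let $K_0=\{\tau\geq\tau_0\}\setminus\{|x|>R\}$ and
$m_{\sigma,j}=\max\{1,\max_{K_0}(f_j-\chi_\sigma)\}$. Lemmas \ref{collar} and
\ref{infinity} give, within $D_j$,
\begin{align}
f_j&\leq\psi_\infty+1/j&&\text{for }|x|\geq R,\label{c1}\\
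f_j&\leq-\psi_\sigma+m_{\sigma,j}
&&\text{for }\tau\leq\tau_0\text{ near }\partial_-M,\label{c2}\\
f_j&\leq\overline\psi+1+\max_{S_{\tau_1}}|f_j|
&&\text{for }\tau\leq\tau_1\text{ near }\partial_+M,\label{c3}
\end{align}
the last whenever $\overline\psi$ is defined. In \eqref{c1}, a maximum on $|x|=R$
is excluded by the infinite slope of $\psi_\infty$.

We claim that there is $\sigma_0>0$ such that $\sup_jm_{\sigma,j}<\infty$ for
each $\sigma\in[0,\sigma_0]$. Otherwise there are $\sigma_i\to0$ and
$j_i\to\infty$ with $m_i=m_{\sigma_i,j_i}\to\infty$. Put
$u_i=f_{\sigma_i,j_i}-m_i$, and note that $\chi_{\sigma_i}\to\chi_0$ locally
uniformly. Since $\J(u_i)\geq0$ wherever $u_i\geq\chi_{\sigma_i}-m_i$, hypothesis
(a) of Proposition \ref{height} holds. Hypotheses (b) and (c) follow from
\eqref{c1} and \eqref{c2}. But $\max_{K_0}u_i$ is bounded below, which
contradicts that proposition.

Fix $\sigma=0$ in case (1), and a small $\sigma>0$ in case (2). Then the $f_j$
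are uniformly bounded above on each compact $K\subset M^\circ$. For if
$\max_Kf_j\to\infty$ along a subsequence, then $u_j=f_j-\max_Kf_j$ has
$u^*=-\infty$ near $\partial_-M$, by \eqref{c2} and the claim, and Proposition
\ref{height} is again contradicted. By time reversal the $f_j$ are also locally
bounded below, and they satisfy the counterparts of \eqref{c1}--\eqref{c3}.

By Lemma \ref{grad} and the Schauder estimates, a subsequence converges smoothly
on compact sets to a solution $f$ of \eqref{jang}. It satisfies
\[
\psi_\sigma-C\leq\pm f\leq\overline\psi+C\ \text{ near }\partial_\pm M,\qquad
|f|\leq\psi_\infty\ \text{ for }|x|\geq R.
\]
Since $\psi_\sigma\asymp\overline\psi\asymp\Theta_a\to\infty$, this proves
\eqref{rate}, as well as \eqref{decay} for $m=0$.

For the derivatives, write \eqref{jang} as the linear equation
\begin{equation}\label{linear}
\overline g^{ij}(\phi\nabla_{ij}f+2\phi_if_j)+\phi\,k(v,\nabla f)=W\Tr k.
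\end{equation}
Let $r=|x|$ be large, and rescale $B_{r/2}(x)$ and the height $f$ by $r^{-1}$.
Lemma \ref{grad} applies uniformly, so $W$ and the coefficients of
\eqref{linear} are bounded in the rescaled $C^\alpha$ norm. Interpolation between
$\Tr k=O(r^{-\gamma})$ and $r|\nabla k|=O(r^{-2})$ shows, for small $\alpha$,
that $W\Tr k=O(r^{-5/2})$ in this norm. The Schauder estimates now give
\[
r|\nabla f(x)|+r^2|\nabla^2f(x)|\leq C\sup_{B_{r/2}(x)}|f|+Cr^{-1/2}
\leq Cr^{-1/2}.\qedhere
\]
\end{proof}

\begin{remark}
The exponents $b$ and $l$, and the choice between (1) and (2), may vary from one
boundary component to another. One simply uses $\psi_0$ in place of
$\psi_\sigma$ at the components of type (1).
\end{remark}

We close by showing that the trace condition in \eqref{af} cannot be dropped.

\begin{example}\label{ex}
Let $(M,g)$ be the exterior of the horizon in the time symmetric Schwarzschild
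slice, with area radius $r$. Take $\phi=1$ and $k=r^{-2}d\tau^2$. The round
spheres have $\theta_\pm=H$, which is positive for $\tau>0$ and comparable to
$\tau$ near the boundary. Comparison at a maximum of $r$ shows that $\partial M$
is outermost. So every other hypothesis of case (1) holds, with $b=0$ and $l=1$.
By \eqref{linear}, a solution with the decay \eqref{decay} would force
$\Tr k=O(r^{-5/2})$, whereas $\Tr k=r^{-2}$.
\end{example}

\end{document}
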